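\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\unip{{\mathsf N}}
\def\pp{{\mathbf p}}
\def\qq{{\mathbf q}}
\def\poly{{\mathcal P}}
\def\TT{{\mathcal T}}
\def\FF{{\mathcal F}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fg{{\mathfrak g}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Determinantal formulas for Mirkovi\'c--Vilonen polynomials in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\unip$ be the group of upper triangular unipotent $n\times n$ matrices. Anderson and Kogan showed that $\CC[\unip]$ is isomorphic to the convolution algebra of Mirkovi\'c--Vilonen cycles, so that every cycle determines a polynomial. We settle their three conjectures about these polynomials. We prove that every cluster monomial is an MV-polynomial and equals the determinant of the matrix of its Kostant picture, with some entries replaced by zero. We prove that its leading coefficient along the corresponding cycle is the Jacobian they predicted. We show by an example that their proposed rule for placing the zeros is false.
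\end{abstract}

\maketitle

\section{Introduction}

Mirkovi\'c--Vilonen cycles are subvarieties of the affine Grassmannian whose classes give bases of irreducible representations~\cite{MV}. They can be multiplied, by degenerating a product of two cycles to a union of others. Anderson and Kogan \cite[Theorem~2]{AK} proved that in type~A the resulting algebra is isomorphic to $\CC[\unip]$. Thus the cycle labelled by a Kostant picture $\pp$ corresponds to a polynomial $\poly_\pp$. Their proof does not say what these polynomials are, and they made three conjectures on this question.

Let us recall what is known. Baumann, Kamnitzer and Knutson~\cite{BKK} extended the isomorphism to all types. Certain cluster monomials were shown to be MV-polynomials in \cite{BGL,BDK}. Cluster monomials lie in the dual canonical basis~\cite{KKKO}, and Fell, Goertzen, Maltoni, Romanov and Zhang~\cite{FGMRZ} recently expanded that basis in the MV basis in type~A. Determinantal formulas have been obtained from smooth Schubert varieties \cite{LM,CS}. These concern pictures whose loops have distinct left ends and distinct right ends, which gives finitely many pictures for each $n$. For $n\ge6$ there are infinitely many cluster variables.

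Our main result (Theorem~\ref{thm:det}) is the whole of \cite[Conjecture~5.1]{AK}. For every $n$ and every cluster monomial $\psi$ we prove that
\[
\psi=\poly_\pp=\det\hat A_\pp ,
\]
where $\hat A_\pp$ has one row and one column for each loop of $\pp$, and each entry is either the prescribed coordinate $x_{ij}$ or zero. The first equality follows quickly from the work just quoted; the second is the substance of this paper. We also prove \cite[Conjecture~5.3]{AK}, which computes the leading coefficient of $\poly_\pp$ along its own cycle (Theorem~\ref{thm:jac}), and disprove \cite[Conjecture~5.2]{AK}.

A configuration of subspaces in an auxiliary space $\CC^r$ defines a determinant. We show that a cluster variable defines a homomorphism from the ring of invariants of such configurations to $\CC$, and hence a configuration. A Poisson bracket argument places this configuration on a closed gallery of flags of length exactly $r^2-1$. Such a gallery is built from $r-1$ transvections along the edges of a tree, and the coefficients $0$ and $1$ count paths in that tree. Two further arguments give the exact size of the matrix and remove a possible constant factor.

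Section~\ref{sec:MV} states the results. Section~\ref{sec:orb} studies a basis of invariants given by orbital varieties. Section~\ref{sec:conf} constructs the configuration and Section~\ref{sec:gal} the gallery. Section~\ref{sec:det} treats the three conjectures. Appendix~\ref{app} collects the facts about cluster algebras that we use.

\section{MV-polynomials}\label{sec:MV}

\subsection{Kostant pictures}
We follow the notation of \cite{AK}. A Kostant picture $\pp$ is a multiset of loops $[\ell_a,r_a]$, $1\le a\le|\pp|$, with $1\le \ell_a<r_a\le n$. It labels an MV-cycle $M(\pp)$ and a monomial $x^\pp=\prod x_{\ell_a,r_a}$. By \cite[Sections 3 and 4]{AK},
\begin{equation}\label{eq:tri}
\poly_\pp=\sum_{\qq\le\pp}c_\qq x^\qq,\qquad c_\pp>0 .
\end{equation}
Here $\qq\le\pp$ means that $\qq$ results from repeatedly replacing two overlapping loops by their union and intersection, discarding loops $[i,i]$. Also $\poly_{\pp+\qq}$ occurs in $\poly_\pp\poly_\qq$.

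The $\poly_\pp$ form the MV basis of \cite{BKK}. Products and the Chevalley generators have nonnegative integer coefficients in this basis. Consequently $\poly_\pp\ge0$ on totally nonnegative matrices.

\begin{prop}\label{prop:MV}
Every cluster monomial $\psi$ is an MV-polynomial.
\end{prop}

\begin{proof}
By \cite{KKKO}, $\psi$ is in the dual canonical basis. By \cite[Theorem~B]{FGMRZ}, that basis expands unitriangularly in the MV basis with nonnegative integer coefficients. If $\poly_\qq$ occurs in $\psi$, then $0\le\poly_\qq/\psi\le1$ on totally positive matrices. In a cluster of which $\psi$ is a monomial, $\poly_\qq/\psi$ is therefore a Laurent polynomial bounded on the positive orthant. So it is constant.
\end{proof}

\subsection{The results}
Let $A_\pp=(x_{\ell_a,r_b})_{1\le a,b\le|\pp|}$, where $x_{ii}=1$ and $x_{ij}=0$ for $i>j$.

\begin{theorem}\label{thm:det}
For every cluster monomial $\psi\in\CC[\unip]$ there are a Kostant picture $\pp$ and a matrix $\hat A_\pp$, obtained by replacing some entries of $A_\pp$ by zero, such that $\psi=\poly_\pp=\det\hat A_\pp$.
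\end{theorem}

For a coweight $\lambda$, let $\underline\lambda$ be the lattice spanned by the $t^{-j}e_i$ with $j\le\lambda_i$. Suppose $M(\pp)$ has highest and lowest coweights $\lambda$ and $\mu$, and let $Y=\mathbf n\cdot\underline\mu\in M(\pp)$ with $\mathbf n\in\unip(\CC[t,t^{-1}])$. The coordinate projections give a map $\underline\mu\xleftarrow{\sim}Y\to\underline\lambda$. The basis vectors of $\underline\mu$ and $\underline\lambda$ correspond to the right and left ends of the loops, including loops $[i,i]$; in each column, higher vectors correspond to encircling loops. Let $\chi_2(Y)$ be the determinant of the map with respect to this matching \cite[Section~5.4]{AK}.

\begin{theorem}\label{thm:jac}
If $\poly_\pp$ is a cluster monomial and $Y=\mathbf n\cdot\underline\mu\in M(\pp)$, then
\[
\poly_\pp(\mathbf n)=\chi_2(Y)\,t^{(|\mu|^2-|\lambda|^2)/2}+\text{higher powers of }t .
\]
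\end{theorem}

\section{Convolution of orbital varieties}\label{sec:orb}

\subsection{A basis of invariants}
Fix $V=\CC^r$ and $N=kr$. Let $\TT_N$ be the space of multilinear $SL(V)$-invariant functions of $c_1,\dots,c_N\in V$. Substituting $c_a=(1,z_a,\dots,z_a^{r-1})$ identifies $\TT_N$ with the Specht module spanned by products of $k$ Vandermonde determinants in disjoint sets of $r$ variables. These polynomials are translation invariant.

Let $\fn=\fn_N$ be the space of strictly upper triangular $N\times N$ matrices. The diagonal torus $T$ acts with weight $z_b-z_a$ on the entry $(a,b)$. An equivariant cycle class on $\fn$ is a polynomial in $z$, its multidegree. For a composition $d$ of $N$, let $P_d$ be the block upper triangular group and $\fn_d\subset\fn$ its nilradical.

For a nilpotent orbit $\mathbb O$, every component of $\mathbb O\cap\fn_d$ has dimension $\frac12\dim\mathbb O$~\cite{Sp}. The multidegrees of the closures of the components of $\mathbb O\cap\fn$ form a basis of an irreducible $S_N$-module \cite{J,H}. Thus $\Omega=\{y\in\fn: y^k=0\}$ has dimension $\delta=\dim\fn-k\binom r2$, and its components of dimension $\delta$ are those of generic Jordan type $(k^r)$. We call these {\em orbital varieties}, and write $\theta_Z$ for the multidegree of $Z$. One of them is $\fn_{(r,\dots,r)}$, so the $\theta_Z$ are a basis of $\TT_N$. Let $\theta_Z^*$ be the dual basis.

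The {\em support} of $\theta\in\TT_N$ is the set of $Z$ with $\theta_Z^*(\theta)\ne0$. If $\theta$ is pushed forward from an equivariant class on a closed subset of $\Omega$, then by dimension every $Z$ in its support lies in that subset.

\subsection{The product and the bracket}
Let $\{1,\dots,N\}=I\sqcup J$ with $|I|=k'r$ and $|J|=k''r$, and let $Z'\subset\fn_I$ and $Z''\subset\fn_J$ be orbital varieties. Write $1_J$ for the diagonal projection onto $\CC^J$. For $s\ne0$, each element of $\fn+s1_J$ is uniquely of the form
\[
u\,\big(y'\oplus(y''+s)\big)\,u^{-1},\qquad y'\in\fn_I,\quad y''\in\fn_J,
\]
where $u-1\in\fn$ has entries only in $I\times J$ and $J\times I$. (The columns of $u$ span the two generalized eigenspaces.) Let $\FF=\FF(Z',Z'')$ be the closure of the set of these matrices with $s\ne0$, $y'\in Z'$ and $y''\in Z''$. It is irreducible and flat over the $s$-line, and $\FF_0\subset\Omega$ as a set. All fibers have the same multidegree, so
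\begin{equation}\label{eq:prod}
\Theta:=\theta_{Z'}(z_I)\,\theta_{Z''}(z_J)=\sum_{Z\subset\FF_0}\operatorname{mult}_Z(\FF_0)\,\theta_Z .
\end{equation}
This is a matrix form of convolution; compare \cite{BDK}. The next statement is an analogue of Jantzen's sum formula. Its proof follows the first order calculation of stable envelopes in~\cite{MO}.

\begin{prop}\label{prop:bracket}
The support of $\Pi=\sum_{a\in I,\ b\in J,\ a>b}\,(a\,b)\,\Theta$ is contained in the support of $\Theta$.
\end{prop}

\begin{proof}
Let $\mathbb G$ be the Grassmannian of $|I|$-planes in $\CC^N$. At the fixed point $\CC^K$ its tangent space has Euler class $e_K=\prod_{a\in K,b\notin K}(z_a-z_b)$. Given orbital varieties $Z_1\subset\fn_K$ and $Z_2\subset\fn_{K^c}$, consider the triples $(s,y,W)\in\CC\times\fn\times\mathbb G$ such that $W$ lies in the Schubert cell of $\CC^K$, and $y+s1_{K^c}$ preserves $W$ and induces elements of $Z_1$ on $W$ and of $s+Z_2$ on $\CC^N/W$. Let $Y(K,Z_1,Z_2)$ be their closure. Preserving $W$ imposes as many conditions as the dimension of the cell, so this is an irreducible variety of dimension $\delta+1$.

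The same count shows that
\[
S=\{(y,W)\in\fn\times\mathbb G: yW\subset W,\ y^{k'}W=0,\ y^{k''}\CC^N\subset W\}
\]
has dimension $\delta$, with one top component for each $(K,Z_1,Z_2)$. The divisor of $s$ on $Y(K,Z_1,Z_2)$ is this component plus components over smaller cells. So these divisors are a basis for the $\delta$-cycles on $S$. Each has the same $T$-equivariant class as the fiber $s=1$. That class restricts to $e_K\theta_{Z_1}\theta_{Z_2}$ at the fixed point $K$ and to zero at the others. Hence every $\delta$-cycle $E$ on $S$ satisfies
\[
[E]|_K=e_K\tau_K\quad\text{with }\tau_K\in\TT_K\otimes\TT_{K^c},
\]
and by localization its pushforward to $\fn$ has multidegree $\sum_K\tau_K$. Note that $\tau_K$ is unchanged when we translate only the variables indexed by $K$.

Take $Y=Y(I,Z',Z'')$, and let $E$ be the divisor on $Y$ of the Pl\"ucker coordinate $p_I$. It lies over $s=0$, so its pushforward lies in $\FF_0$. It remains to show that $\sum\tau_K=\Pi$. Let $\CC^*$ scale $s$ and $y$ with weight $\hbar$, and put $\sigma_K=\sum_{a\in K}z_a$. Equivariantly for $T\times\CC^*$,
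\begin{equation}\label{eq:div}
\hbar\,[E]|_K=(\sigma_K-\sigma_I)\,[Y]|_K .
\end{equation}
So $\tau_I=0$. If $|K\setminus I|\ge2$, then $\sigma_K-\sigma_I$ is prime to $e_K$ and divides $\tau_K$; translation invariance forces $\tau_K=0$.

Finally let $K=(a\,b)I$ with $a\in I$, $b\in J$. The invariant curve joining the two fixed points gives $[Y]|_K=[Y]|_I$ on the hyperplane $z_a=z_b$. From the definition of $Y$,
\[
[Y]|_I=(\Theta+O(\hbar))\prod_{i\in I,\,j\in J,\,i<j}(z_i-z_j)\prod_{i\in I,\,j\in J,\,i>j}(\hbar+z_i-z_j).
\]
On the hyperplane, $e_K/(z_b-z_a)$ and $e_I/(z_a-z_b)$ agree and are nonzero. The terms linear in $\hbar$ in \eqref{eq:div} now show that on the hyperplane $\tau_K$ equals $\Theta$ if $a>b$, and $0$ if $a<b$. By translation invariance, $\tau_K=(a\,b)\Theta$ or $0$ everywhere.
\end{proof}

\subsection{Restriction}
\begin{lemma}\label{lem:res}
For any decomposition $I\sqcup J$, each coefficient of $u$ in $\theta_Z(z_I,z_J+u)$ is the multidegree in $\fn_I\times\fn_J$ of a class on $Z\cap(\fn_I\times\fn_J)$.
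\end{lemma}

\begin{proof}
Take the refined intersection of $Z$ with $\fn_I\times\fn_J$, equivariantly for $T$ and for the $\CC^*$ scaling $\CC^J$. The latter group acts trivially on $\fn_I\times\fn_J$.
\end{proof}

\begin{lemma}\label{lem:rot}
Reversal and cyclic rotation of the variables permute the lines $\CC\theta_Z$.
\end{lemma}

\begin{proof}
Reversal corresponds to reflecting matrices in the antidiagonal. For rotation, it then suffices to treat the reversal of $z_1,\dots,z_{N-1}$. Over the matrices $y\in\fn_{N-1}$ of Jordan type $(k^{r-1},k-1)$, the variety $\Omega$ is the vector bundle $\ker y^{k-1}$. So $Z\mapsto Z^-=Z\cap\fn_{N-1}$ is a bijection onto the closures of the components for this Jordan type. Taking the coefficient of $z_N^{r-1}$ is $S_{N-1}$-equivariant. It is injective on $\TT_N$, since it amounts to fixing $c_N\neq0$. By Lemma~\ref{lem:res} it sends $\theta_Z$ to a multiple of the multidegree of $Z^-$. Now reflect in $\fn_{N-1}$.
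\end{proof}

\subsection{Antisymmetrization}
Let $\Alt_d$ be antisymmetrization within the blocks of $d$, and let $\TT_d=\Alt_d\TT_N=(\bigotimes_j\bigwedge^{d_j}V^*)^{SL(V)}$. Let $e$ refine $d$ and let $Z\subset\fn_e$ be an orbital variety; it is $P_e$-stable. Take its refined intersection with $\fn_d$ inside $\fn_e$, and push forward along $P_d\times_{P_e}\fn_d\to\fn$. By the localization formula, the result has multidegree a fixed nonzero multiple of $\Alt_d\theta_Z$. Hence
\begin{equation}\label{eq:alt}
\text{every variety in the support of }\Alt_d\theta_Z\text{ lies in }P_d\cdot(Z\cap\fn_d).
\end{equation}
If $Z\subset\fn_d$, then $\theta_Z$ is the multidegree of $\fn_d$ times a polynomial symmetric in each block. So these $\theta_Z$ form a basis of $\TT_d$.

Let $(a,b)$ be adjacent parts of $d$, and write $\bar y$ for the corresponding diagonal block of $y$, of size $a+b$. For $c\le\min(a,b)$, let $d(c)$ be $d$ with these parts replaced by $(a+b-c,c)$.

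\begin{lemma}\label{lem:sharp}
Let $Z\subset\fn_d$, and let $\rho$ be the generic rank of $\bar y$ on $Z$. There is an orbital variety $Z^\sharp\subset\fn_{d(\rho)}$ whose general point is $GL_{a+b}$-conjugate to a general point of $Z$. The functional $\theta_Z^*\circ\Alt_d$ vanishes on $\TT_{d(c)}$ for $c<\rho$, and is a nonzero multiple of $\theta^*_{Z^\sharp}$ on $\TT_{d(\rho)}$.
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{eq:alt}. Let $\mathbb O\subset\mathfrak{gl}_{a+b}$ be the square zero orbit of rank $\rho$. Let $X$ be the closure of $GL_{a+b}\cdot Z$, restricted to $\bar y\in\mathbb O$. It is a homogeneous bundle over $\mathbb O$, and its fibers are irreducible because centralizers are connected. Both $\mathbb O\cap\fn_{(a,b)}$ and $\mathbb O\cap\fn_{(a+b-\rho,\rho)}$ are irreducible of dimension $\rho(a+b-\rho)$. Their preimages in $X$ are therefore dense in $Z$ and in an orbital variety $Z^\sharp$, respectively.

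Suppose $Z_1\subset\fn_{d(\rho)}$ and $\theta_Z^*(\Alt_d\theta_{Z_1})\ne0$. By \eqref{eq:alt}, the bundle formed in the same way from $Z_1$ contains $X$. It has the same dimension, so $Z_1=Z^\sharp$.

To compute $\Alt_d\theta_{Z^\sharp}$, take $e$ with parts $(a,b-\rho,\rho)$. Over $\mathbb O$ the intersection of $Z^\sharp$ with $\fn_d$ has the expected codimension $\rho(b-\rho)$, by the bundle structure. Its $P_d$-translates fill a dense subset of $Z$. So $Z$ has positive coefficient in the pushforward.
\end{proof}

\section{Lattices and configurations of subspaces}\label{sec:conf}

\subsection{Configurations}
A {\em configuration} is a sequence $C=(C_1,\dots,C_h)$ of subspaces of $V$, of dimensions $d_j$ with $\sum d_j=kr$. After choosing bases we can evaluate any $\theta\in\TT_d$ at $C$. For $v_1,\dots,v_h\in\CC^k$, let $\det(v;C)$ be the determinant of the map $\bigoplus C_j\to\CC^k\otimes V$ sending $c\in C_j$ to $v_j\otimes c$. Define polynomials $g_Z$ by
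\[
\det(v;C)=\sum_{Z\subset\fn_d}g_Z(v)\,\theta_Z(C).
\]
They lie in the Pl\"ucker ring $\CC[\mathrm{Gr}(k,h)]$ and are linearly independent, by skew Howe duality. They have integer coefficients, by Laplace expansion and \eqref{eq:prod}.

The configuration is {\em stable}, in the sense of invariant theory, if
\begin{equation}\label{eq:stab}
\sum_j\dim(C_j\cap V')<k\dim V'\qquad\text{for all }0\ne V'\subsetneq V,
\end{equation}
and {\em semistable} if the weak inequalities hold. Only scalars preserve a stable configuration. If $\det(v;C)\ne0$ then $C$ is semistable, and a case of equality makes the determinant factor. So $C$ is stable whenever $\det(v;C)$ is irreducible in the Pl\"ucker ring. These remarks hold over any algebraically closed field.

Write $C^m$ and $d^m$ for the sequences in which each term is repeated $m$ times in place. Call $C$ {\em pure} if at most one $\theta_Z\in\TT_d$ is nonzero at $C$. Call it {\em extremal} if it is stable and every $C^m$ is pure. By Lemma~\ref{lem:rot}, both properties survive rotation and reversal.

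\subsection{Rigid chains}
A {\em chain} $\Lambda$ of rank $r$ consists of free $\CC[[t]]$-modules of rank $r$,
\[
\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_h=t^{-k}\Lambda_0,\qquad t\Lambda_j\subset\Lambda_{j-1}.
\]
It is {\em rigid} if $\Ext^1(\Lambda,\Lambda)=0$ in the category of chains. Put $d_j=\dim\Lambda_j/\Lambda_{j-1}$. The action of $t$ on $\Lambda_h/\Lambda_0$ gives a point $y_\Lambda$ of the scheme $\Omega_d=\{y\in\fn_d:y^k=0\}$, whose $P_d$-orbit determines $\Lambda$.

Let $\Lambda'_j$ be the base change of $\Lambda_j$ along $t\mapsto t^m$. Inserting the lattices $\Lambda_{j,a}=\Lambda'_{j-1}+t^{m-a}\Lambda'_j$, $0\le a\le m$, gives a chain $\Lambda^{(m)}$ with parameters $mk$ and $d^m$.

\begin{lemma}\label{lem:rigid}
The space $T_{y_\Lambda}\Omega_d/T_{y_\Lambda}(P_d\cdot y_\Lambda)$ is an $\operatorname{Aut}\Lambda$-equivariant subquotient of $\Ext^1(\Lambda,\Lambda)$. If $\Lambda$ is rigid, so is $\Lambda^{(m)}$.
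\end{lemma}

\begin{proof}
A tangent vector makes $\CC^N[\varepsilon]$ a free $\CC[\varepsilon][t]/t^k$-module with a flag. Identify this module with $(\Lambda_h/\Lambda_0)[\varepsilon]$. The flag then gives a first order deformation of $\Lambda$, that is, a self-extension. If the extension splits, the flagged module is constant, so the vector is tangent to the orbit. This proves the first statement.

Put $\fg_j=\End\Lambda_j$. A first order deformation replaces the inclusions by $1+\varepsilon\eta_j$, where $\sum\eta_j=0$ and
\[
\eta_j\in\Hom(\Lambda_{j-1},\Lambda_j)\cap t^{-1}\Hom(\Lambda_j,\Lambda_{j-1})=\fg_{j-1}+\fg_j .
\]
It is trivial when $\eta_j=\gamma_j-\gamma_{j-1}$ with $\gamma_j\in\fg_j$ and $\gamma_0=\gamma_h$. Let $(\eta_{j,a})$ be a deformation of $\Lambda^{(m)}$. By rigidity and flat base change, we may subtract a trivial deformation and assume that $\sum_a\eta_{j,a}=0$ for each $j$. Then
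\[
\textstyle\sum_{b\le a}\eta_{j,b}\in(\fg_{j,0}+\fg_{j,a})\cap(\fg_{j,a}+\fg_{j,m})=\fg_{j,a},
\]
so the deformation is trivial. Both displays are checked entry by entry in a basis adapted to $\Lambda_{j-1}\subset\Lambda_j$.
\end{proof}

For rigid $\Lambda$, the orbit of $y_{\Lambda^{(m)}}$ is thus open in $\Omega_{d^m}$, and the scheme is smooth there. Its closure is an orbital variety $Z_m$. Put $g_\Lambda=g_{Z_1}$.

\begin{prop}\label{prop:point}
If $\Lambda$ is rigid, there is a configuration $C$ such that $\theta(C^m)=\theta^*_{Z_m}(\theta)$ for all $m\geq1$ and $\theta\in\TT_{d^m}$. In particular $\det(v;C^m)=g_{Z_m}(v)$.
\end{prop}

\begin{proof}
Let $R_m=H^0\big(\prod_j\mathrm{Gr}(d_j,V),\mathcal O(m,\dots,m)\big)^{SL(V)}$. Evaluation on configurations $C^m$ maps $\TT_{d^m}$ onto $R_m$. By the Pl\"ucker relations, the kernel is the sum of the spaces $\Alt_{d^m}\TT_{d'}$, where $d'$ replaces two adjacent copies of some $d_j$ by $(d_j+1,d_j-1)$. The corresponding block of $y_{\Lambda^{(m)}}$ has rank $d_j$. By Lemma~\ref{lem:sharp}, $\theta^*_{Z_m}$ descends to $R_m$. We show that these functionals define a ring homomorphism $\bigoplus R_m\to\CC$. Any such homomorphism is evaluation at a configuration.

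Among the $m+m'$ copies of each block in $d^{m+m'}$, put the first $m$ in $I$ and the rest in $J$. Let $p_s(t)=t^m(t-s)^{m'}$. For $Z'\subset\fn_{d^m}$ and $Z''\subset\fn_{d^{m'}}$, the families $\FF(Z',Z'')$ are distinct subvarieties of dimension $\delta+1$ in the scheme
\[
\mathcal S=\{(s,y): y\in\fn_{d^{m+m'}}+s1_J,\ p_s(y)^k=0\}.
\]
Its fiber over $0$ is $\Omega_{d^{m+m'}}$. So its tangent space at $y_0=y_{\Lambda^{(m+m')}}$ has dimension at most $\delta+1$.

Base change $\Lambda_h/\Lambda_0$ along $t\mapsto p_s(t)$. Refine each step of its flag by the ideals generated by
\[
p_s/t,\ \dots,\ p_s/t^m,\ (t-s)^{m'-1},\ \dots,\ 1 .
\]
This gives a curve $y_s$ in $\mathcal S$ through $y_0$. For $s\ne0$, the polynomial $p_s$ is the $m$th power of a local coordinate at $0$. So on its generalized $0$-eigenspace, $y_s$ acts as $\phi(y_{\Lambda^{(m)}})$ for a formal coordinate change $\phi$. Coordinate changes form a connected group, so this point lies in $Z_m$. Likewise the other eigenspace gives a point of $Z_{m'}$.

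Therefore $\FF(Z_m,Z_{m'})$ contains $y_0$. By the tangent space bound, it coincides with $\mathcal S$ near $y_0$. So $Z_{m+m'}$ has multiplicity one in its special fiber and is absent from the other families. By \eqref{eq:prod}, this is the required multiplicativity.
\end{proof}

\subsection{Cluster variables}
Each cluster variable $f$ of $\CC[\mathrm{Gr}(k,h)]$ has an associated rigid chain $\Lambda$ (Appendix~\ref{app}).

\begin{prop}\label{prop:cluster}
The polynomial $g_\Lambda$ is a nonzero multiple of $f$, and the configuration $C$ of Proposition~\ref{prop:point} is extremal.
\end{prop}

\begin{proof}
Let $V=V'\oplus V''$, of dimensions $r'$ and $r''$, and let $|I|=kr'$, $|J|=kr''$. Restrict $\theta\in\TT_N$ by putting $c_a\in V'$ for $a\in I$ and $c_a\in V''$ for $a\in J$. Up to a fixed sign, the result is the coefficient of $u^{kr'r''}$ in $\theta(z_I,z_J+u)$. Indeed, a product of Vandermonde determinants reaches this degree only when each factor has $r'$ variables from $I$. Also $\det(v;C'\oplus C'')=\pm\det(v;C')\det(v;C'')$. By Lemma~\ref{lem:res}, for rigid $\Lambda'$ and $\Lambda''$,
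\[
g_{\Lambda'}g_{\Lambda''}\in\operatorname{span}\{g_Z: y_{\Lambda'\oplus\Lambda''}\in Z\}.
\]
If the direct sum is rigid, the product is thus a multiple of $g_{\Lambda'\oplus\Lambda''}$.

In rank one, $g_\Lambda$ is the Pl\"ucker coordinate. We proceed by induction on mutations. Consider an exchange relation $ff^*=f_++f_-$, with chains $\Lambda,\Lambda^*,\Lambda_+,\Lambda_-$. Take a slice to the orbit of $y_{\Lambda\oplus\Lambda^*}$ in $\Omega_d$ that is stable under the $\CC^*$ scaling $\Lambda$. By Lemma~\ref{lem:rigid}, its germ embeds equivariantly in a plane with weights $1$ and $-1$. So at most two components of $\Omega_d$ pass through this point. The exchange sequences show that the components of $\Lambda_+$ and $\Lambda_-$ both do.

Hence $fg_{\Lambda^*}=\alpha f_++\beta f_-$ for some constants. The function $f_+/f=f^*f_+/(f_++f_-)$ is not a Laurent polynomial in the new cluster. So $\alpha=\beta$, and $g_{\Lambda^*}=\alpha f^*$.

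Finally, $f$ is irreducible by Lemma~\ref{lem:irr}, so $C$ is stable.
\end{proof}

\subsection{Moves}
A {\em move} replaces adjacent terms $U,U'$ of a configuration by $U+U'$ and $U\cap U'$, in either order. It changes the left side of \eqref{eq:stab} by at most $r$. If $C'$ results from $C$ by a move, then $C'^m$ results from $C^m$ by moves of the same orientation. To see this, use a basis adapted to $U$ and $U'$; moves then sort the $0$--$1$ membership sequence of each basis vector.

\begin{lemma}\label{lem:move}
Moves preserve purity. Suppose $C$ is pure, $C'$ has $(U+U',U\cap U')$ in place of $(U,U')$, and some invariant is nonzero at $C'$. Then $\theta_Z(C)\ne0$ and $\theta_{Z^\sharp}(C')\ne0$ for some $Z$.
\end{lemma}

\begin{proof}
By reversal it suffices to treat this orientation. Let $c_0=\dim U\cap U'$. For $\theta\in\TT_{d(c)}$, the value $(\Alt_d\theta)(C)$ is zero if $c<c_0$, and is a fixed nonzero multiple of $\theta(C')$ if $c=c_0$. So if evaluation at $C$ is zero, so is evaluation at $C'$. Otherwise evaluation at $C$ is a nonzero multiple of some $\theta_Z^*$. Lemma~\ref{lem:sharp} then gives $\rho\ge c_0$. It also shows that evaluation at $C'$ is zero if $\rho>c_0$, and a nonzero multiple of $\theta^*_{Z^\sharp}$ if $\rho=c_0$.
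\end{proof}

The next lemma will control the size of the matrix.

\begin{lemma}\label{lem:ord}
Let $f$ and $C$ be as in Proposition~\ref{prop:cluster}, and let $i\le k$. The order of vanishing of $f$ along the locus where $v_{j+1},\dots,v_{j+i}$ are dependent is at most $\dim(C_{j+1}\cap\dots\cap C_{j+i})$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of $t^{i-1}$ on $W=\Lambda_{j+i}/\Lambda_j$. We show that $\rho$ lies between the two numbers.

Starting from $Z_1$, apply $Z\mapsto Z^\sharp$ to the $i-1$ adjacent pairs in this range, from left to right. If $W_a$ is the original flag on $W$, the $a$th step replaces $W_a$ by $W_{a+1}\cap\ker t^a$. So the last part becomes $\rho$. Applying $\Alt$ to $\det(v;C)$ amounts to polarizing in $v$, so by Lemma~\ref{lem:sharp} each $g_{Z^\sharp}$ is a multiple of a polarization of $g_Z$. Thus the span of the $GL_i$-translates of $f$ contains a nonzero polynomial of degree $\rho$ in $v_{j+i}$. It vanishes to order at most $\rho$ along the locus. The locus is $GL_i$-stable, so the same holds for $f$.

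Now start with $C^p$. Use moves to carry the successive intersections from the last copy of $C_{j+1}$ to the last position in the range. The resulting $C'$ has the full intersection in that position. All but $i-1$ of the moves merely exchange nested subspaces, so $C'$ is stable for $p>ir$. Some invariant is therefore nonzero at some $C'^q$.

Put $m=pq$. By Lemma~\ref{lem:move}, on the $im$ blocks of our range a general point of $Z_m$ is conjugate to a strictly block triangular matrix with $im$ blocks, the last of size $\dim(C_{j+1}\cap\dots\cap C_{j+i})$. Its $(im-1)$st power has rank at most this dimension. From the definition of $\Lambda^{(m)}$, that rank is $\rho$.
\end{proof}

\section{Galleries}\label{sec:gal}

\subsection{Linear relations}
We apply Proposition~\ref{prop:bracket}. The operator $\Pi$ is essentially the Poisson bracket of Fock and Rosly~\cite{FR}.

\begin{prop}\label{prop:rel}
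Let $C$ be extremal, and let $\xi_j\in\Hom(V/C_j,C_j)$ satisfy $\sum\xi_j=0$. There are $X_0,\dots,X_h=X_0$ in $\mathfrak{sl}(V)$ such that $X_{j-1}-X_j=\xi_j$, and $X_j$ preserves $C_j$ and has trace zero on it.
\end{prop}

\begin{proof}
View invariants as functions on the product of the affine cones over the $\mathrm{Gr}(d_j,V)$. For $X\in\mathfrak{gl}(V)$, let $X^{(j)}$ be the derivation acting on the $j$th factor. Since $C$ is stable, its orbit is closed and its stabilizer acts trivially on the whole space. By Luna's slice theorem, the differentials of invariants span the conormal space to the orbit. The same holds in the product of Grassmannians, with ratios of elements of the $R_m$ in place of invariants.

In the product of Grassmannians the conormal space is the space of relations $(\xi_j)$. By purity we may therefore assume that
\[
\operatorname{tr}(\xi_jX)=(X^{(j)}\theta)(C)\qquad\text{for all }X\text{ and }j,
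\]
where $\theta\in\TT_{d^m}$ is a basis element vanishing at $C^m$.

Let $\theta'$ be a basis element in which each $d_j$ is repeated an arbitrary number $m_j$ of times. There is a basis element $\theta''$, nonzero at $C$, such that all $d_j$ are repeated equally often in $\theta\theta'\theta''$. Indeed, the center acts trivially on $\mathcal O(-m_1,\dots,-m_h)$, so this bundle has an invariant section near the stable orbit that does not vanish on it; now clear denominators.

For each $j$, list the variables of $\theta$ first, then those of $\theta'$, then those of $\theta''$. Form $\Pi$ from $\theta$ and $\theta'$. By Proposition~\ref{prop:bracket} and the positivity in \eqref{eq:prod}, the support of $\Pi\theta''$ lies in that of $\theta\theta'\theta''$. The latter function vanishes at $C$, so by purity every basis element in its support does. Hence $\Pi(C)=0$.

A transposition of two vectors acts as $\sum_{p,q}E_{pq}\otimes E_{qp}$. So
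\[
0=\Pi(C)=\sum_{i>j}\sum_{p,q}(E_{pq}^{(i)}\theta)(C)\,(E_{qp}^{(j)}\theta')(C)=\sum_j\Big(\big(\textstyle\sum_{i>j}\xi_i\big)^{(j)}\theta'\Big)(C).
\]
As $\theta'$ was arbitrary, this tangent vector to the product of cones is induced by a single $\gamma\in\mathfrak{sl}(V)$. Put $X_j=\sum_{i>j}\xi_i-\gamma$.
\end{proof}

\subsection{From subspaces to flags}
Partial flags will include $0$ and $V$. For a partial flag $\Phi$ and a subspace $U$, let $U*\Phi$ be the flag $\{B\cap U,\ B+U: B\in\Phi\}$. Start with the trivial flag and apply $C_1*,\dots,C_h*$ in turn, repeatedly. The flag at each position can only grow, so it stabilizes. We obtain flags with
\begin{equation}\label{eq:flags}
\Phi_j=C_j*\Phi_{j-1},\qquad j\in\ZZ/h .
\end{equation}

The operation $*$ never decreases the number of graded pieces, so this number is a constant $q$. In a splitting of $V$ adapted to $\Phi_{j-1}$ and $C_j$, the flag $\Phi_j$ therefore just reorders the pieces of $\Phi_{j-1}$. This identifies the two associated graded spaces. Going around the cycle gives a {\em monodromy} automorphism of $\operatorname{gr}\Phi_0$, which permutes the pieces.

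\begin{prop}\label{prop:flags}
If $C$ is extremal, the flags $\Phi_j$ are complete. The relative positions of consecutive flags have total length $r^2-1$, and their product is an $r$-cycle.
\end{prop}

\begin{proof}
Call a cyclic sequence of subspaces {\em admissible} if it becomes extremal when each term is repeated a suitable positive number of times. By Lemma~\ref{lem:move}, exchanging adjacent nested terms preserves admissibility. So does inserting $U+U'$ and $U\cap U'$ between adjacent terms $U,U'$: take the $p$th power of an extremal repetition, with $p>r$, and make one move.

Suppose that one run of pairwise nested terms is followed by another containing $U$. We can bring any member $B$ of the first run next to $U$, and then add $B+U$ and $B\cap U$ to the second run. Following the construction of the flags, we see that the concatenation of the members of $\Phi_1,\dots,\Phi_h$ is admissible, with $0$ and $V$ possibly omitted.

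Let $\fp_j\subset\mathfrak{gl}(V)$ be the stabilizer of $\Phi_j$ and $\mathfrak u_j=\sum_{U\in\Phi_j}\Hom(V/U,U)$ its nilradical. Put
\[
\mathcal E=\{(X_j): X_j\in\fp_j\cap\fp_{j+1},\ X_{j-1}-X_j\in\mathfrak u_j\},\qquad
\mathcal R=\ker\Big(\bigoplus\mathfrak u_j\to\mathfrak{sl}(V)\Big).
\]
By stability $\bigcap\fp_j=\CC$. Hence $\sum\mathfrak u_j=\mathfrak{sl}(V)$, and the difference map $\mathcal E\to\mathcal R$ has kernel $\CC$. Apply Proposition~\ref{prop:rel} to an extremal repetition of the concatenation. It shows that every element of $\mathcal R$ has a preimage with trace zero on every graded piece.

Passing to graded spaces maps $\mathcal E$ onto the algebra $\mathfrak z$ of graded endomorphisms commuting with the monodromy. The kernel is $\bigoplus\mathfrak u_j\cap\mathfrak u_{j+1}$. So each element of $\mathfrak z$ is a scalar plus an element with trace zero on every piece. The projection onto a monodromy orbit of pieces lies in $\mathfrak z$, so there is only one orbit. The pieces thus have a common dimension $s=r/q$, and $1\le\dim\mathfrak z\le s^2$.

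Let $l$ be the total length of the permutations of the pieces. Their product is a $q$-cycle, so $l-q^2$ is odd. The equality $\dim\mathcal E-1=\dim\mathcal R$ reads
\[
\dim\mathfrak z+\sum\dim(\mathfrak u_j\cap\mathfrak u_{j+1})-1=\sum\dim\mathfrak u_j-(r^2-1),
\]
that is, $\dim\mathfrak z=2+s^2(l-q^2)$. The bounds on $\dim\mathfrak z$ force $s=1$ and $l=r^2-1$.
\end{proof}

\subsection{Tree galleries}
A {\em closed gallery} of length $l$ is a sequence of complete flags $\Psi_0,\dots,\Psi_l=\Psi_0$ in which $\Psi_{m-1}$ and $\Psi_m$ differ in exactly one dimension $i_m$. Call it {\em tight} if $l=r^2-1$, the product $s_{i_1}\cdots s_{i_l}$ of simple transpositions is an $r$-cycle, and only scalars preserve all the flags. Joining the $\Phi_j$ by minimal galleries gives a tight gallery.

The following normal form uses Deodhar's decomposition~\cite{De}. It is in the spirit of Ringel's theorem on tree modules~\cite{R}.

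\begin{prop}\label{prop:tree}
Work over an algebraically closed field.
\begin{enumerate}
\item At a closed gallery preserved only by scalars, the scheme of closed galleries has tangent space of dimension $l$. Hence $l\ge r^2-1$, with equality only if all tangent vectors come from $\mathfrak{gl}(V)$.
\item A tight gallery is conjugate to a {\em tree gallery} $\Psi_m=u_mw_m\Psi_0$. Here $\Psi_0$ is the standard flag, the $w_m$ are permutations, $u_0=1$, and $u_m$ is either $u_{m-1}$ or $u_{m-1}(1+E_{ab})$ with $a<b$. The pairs $\{a,b\}$ that occur are distinct and form a tree. The tree gallery is determined by $(i_m)$ and $(w_m)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mathfrak u_m$ be the nilradical of the stabilizer of $\Psi_m$. The tangent space is dual to the cokernel of the difference map $\bigoplus\mathfrak u_{m-1}\cap\mathfrak u_m\to\bigoplus\mathfrak u_m$. This map has kernel $\bigcap\mathfrak u_m=0$, so its cokernel has dimension $l$.

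(2) Make $\Psi_0$ standard. Suppose $\Psi_{m-1}=u_{m-1}w_{m-1}\Psi_0$ with $u_{m-1}$ upper unitriangular, and let $\{a<b\}=w_{m-1}\{i_m,i_m+1\}$. The next flag has exactly one of three forms.
\begin{itemize}
\item Ascent: $w_m=w_{m-1}s_{i_m}>w_{m-1}$, and $u_m=u_{m-1}(1+\tau E_{ab})$ with $\tau$ arbitrary.
\item Descent: $w_m=w_{m-1}s_{i_m}<w_{m-1}$, and $u_m=u_{m-1}$.
\item Switch: $w_m=w_{m-1}>w_{m-1}s_{i_m}$, and $u_m=u_{m-1}(1+\tau E_{ab})$ with $\tau\ne0$.
\end{itemize}
Suppose there are $\alpha$ ascents and $\beta$ switches. The closed galleries with the given $w_m$ form a cell $\mathbb A^\alpha\times\mathbb G_m^\beta$, and $2\alpha+\beta=r^2-1$. By (1), $\alpha+\beta\le r^2-1-\binom r2$, so $\beta\le r-1$. The transpositions $(a\,b)$ at the switches multiply to the $r$-cycle. So $\beta=r-1$, these pairs form a tree, and $\alpha=\binom r2$.

The diagonal torus can make all switch parameters equal to $1$. The unitriangular group preserves these parameters, as they are invertible functions, and it acts freely. Its orbits are closed of dimension $\alpha$, so it is transitive on each $\mathbb A^\alpha$. We can therefore make all ascent parameters zero.
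\end{proof}

In a tree gallery, the entries of $u_m^{-1}u_{m'}$ for $m\le m'$ count paths in a tree that use each edge at most once. Hence
\begin{equation}\label{eq:01}
\text{every entry of }u_m^{-1}u_{m'}\text{ is }0\text{ or }1\text{ when }m\le m'.
\end{equation}

\subsection{The constant}
Let $f$ and $C$ be as in Proposition~\ref{prop:cluster}. Put the gallery in tree form, starting from any one of the $\Phi_j$. Each $C_j$ then has a basis consisting of columns of some $u_m\in SL_r(\ZZ)$.

\begin{prop}\label{prop:const}
With these bases, $\det(v;C)=\pm f$.
\end{prop}

\begin{proof}
Since $f$ is primitive, $\det(v;C)$ is an integer multiple of $f$. We must show that it is nonzero modulo every prime $p$. Let $O$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. For an $O$-lattice $\Gamma\subset O[1/p]^r$, compute with bases of $\Gamma$ and of the $C_j\cap\Gamma$. Then $\kappa=\theta_{Z_1}(C)$ is a nonzero element of $O$, and Proposition~\ref{prop:point} gives
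\[
\det(v;C^m)=\kappa^mg_{Z_m}(v).
\]

As in Langton's method, choose $\Gamma$ so that $\kappa$ has least valuation. Replacing $\Gamma$ by the preimage of a subspace $V'\subset\Gamma/p\Gamma$ changes this valuation by $k\dim V'-\sum\dim(\bar C_j\cap V')$. So the reduction $\bar C$ is semistable.

In any characteristic, the invariants of degree $(m,\dots,m)$ are spanned by the functions $\det(v;C^m)$~\cite{DW}, and one of them, for some $m\geq1$, is nonzero at any given semistable point~\cite{Ki}. As $g_{Z_m}$ is integral, $\kappa$ is a unit. So the invariant $\theta_{Z_1}$ is nonzero at $\bar C$. By \cite{DW} again, $\det(v;\bar C)\ne0$. This polynomial is a multiple of $f$ modulo $p$, hence is irreducible by Lemma~\ref{lem:irr}. So $\bar C$ is stable.

Reduce the gallery using $\Gamma$. If two consecutive flags became equal, we would get a shorter closed gallery preserved only by scalars, contrary to Proposition~\ref{prop:tree}(1). So the reduction is tight. In a suitable basis of $\Gamma$ it is the reduction of a tree gallery $\Psi'$, defined over $\ZZ$.

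If our gallery and $\Psi'$ agree modulo $p^e$, their difference modulo $p^{e+1}$ is a tangent vector, which comes from $\mathfrak{gl}_r$. By successive approximation they are conjugate over $O$. They therefore have the same $w_m$, so $\Psi'$ is our original tree gallery. Thus the reduction of $C$ using $\ZZ^r$ is isomorphic to $\bar C$, and its determinant is nonzero.
\end{proof}

\section{Determinantal formulas}\label{sec:det}

\subsection{Proof of Theorem~\ref{thm:det}}
By Proposition~\ref{prop:MV}, $\psi=\poly_\pp$ for some $\pp$. Leading monomials multiply, and products of determinants are block diagonal determinants. So we may assume that $\psi$ is a cluster variable.

By Appendix~\ref{app}, $\psi$ is the restriction to $\unip$ of
\[
\tilde\psi(x)=f(\pm e_n,\dots,\pm e_1,x_1,\dots,x_n),
\]
where $f$ is a cluster variable of $\CC[\mathrm{Gr}(n,2n)]$ and the $x_j$ are the columns of $x$. Write the configuration of $f$ as $(K_n,\dots,K_1,H_1,\dots,H_n)$. Start its tree gallery at the flag \eqref{eq:flags} attached to $K_1$. Let $m_1\le\dots\le m_n$ be the positions of the flags attached to $H_1,\dots,H_n$. By Proposition~\ref{prop:const}, $\pm\tilde\psi(x)$ is the determinant of the map
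\begin{equation}\label{eq:map}
\bigoplus_jH_j\longrightarrow\bigoplus_iV/K_i
\end{equation}
whose $(i,j)$ block is $x_{ij}$ times the natural map.

The polynomial $f$ is unchanged when a multiple of the vector in the position of $e_{i+1}$ is added to the vector in the position of $e_i$. So it vanishes to order at least $\dim K_i$ where these vectors are dependent. Lemma~\ref{lem:ord} gives $K_i\subset K_{i+1}$. By \eqref{eq:flags}, all the $K_i$ belong to $\Psi_0$, and
\[
H_j'=H_1\cap\dots\cap H_j
\]
belongs to $\Psi_{m_j}$. Put $K_i'=K_i+H_i'$. The columns of $u_m$ form a basis adapted to both $\Psi_0$ and $\Psi_m$. So each of $K_i,K_i',H_i,H_i'$ is spanned by columns of $u_{m_i}$.

Let $x$ be upper triangular, with arbitrary diagonal. Then \eqref{eq:map} sends $\bigoplus H'_j$ to $\bigoplus K_i'/K_i$ by a block triangular map, with diagonal blocks $x_{ii}$ times the surjections $H_i'\to K_i'/K_i$. Since \eqref{eq:map} is generically injective, these surjections are bijective. Thus
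\[
\tilde\psi(x)=\pm D(x)\prod_ix_{ii}^{\dim H_i'},\qquad D(x)=\det\Big(\bigoplus H_j/H_j'\to\bigoplus V/K_i'\Big).
\]
Use columns of $u_{m_j}$ as a basis of $H_j/H_j'$, and columns of $u_{m_i}$ as a basis of $V/K'_i$. By \eqref{eq:01}, each entry in a block $(i,j)$ with $i\le j$ is $x_{ij}$ or $0$. The blocks with $i>j$ vanish.

We claim that no $x_{ii}$ divides $D$. For a general matrix $x$ we have $\tilde\psi(x)=\tilde\psi(b)$, where $b$ is the upper triangular matrix obtained by Gaussian elimination:
\[
b_{jl}=\Delta_{[j],[j-1]\cup\{l\}}(x)\big/\Delta_{[j-1],[j-1]}(x),\qquad j\le l .
\]
Along the locus where $x_1,\dots,x_i$ are dependent, $\Delta_{[j],[j]}$ vanishes to order $1$ for $j\ge i$ and to order $0$ for $j<i$. So every $b_{jl}$ has order at least $0$, and $b_{ii}$ has order $1$. If $x_{ii}$ divided $D$, then $\tilde\psi$ would have order greater than $\dim H_i'$, contrary to Lemma~\ref{lem:ord}.

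By \eqref{eq:tri}, we can multiply the terms of $\poly_\pp$ by monomials in the $x_{ii}$ so that all have the row and column degrees of $x^\pp$. The result is divisible by no $x_{ii}$. It agrees with $\pm D$ on $\unip$, so by homogeneity the two differ by a Laurent monomial in the $x_{ii}$. By the claim, this monomial is $1$. Hence $\dim V/K_i'$ is the number of loops with left end $i$, and $\dim H_j/H_j'$ is the number with right end $j$. Labelling rows and columns by loops, we obtain a matrix $\hat A_\pp$ with $\det\hat A_\pp=\pm\poly_\pp$.

If two loops share a left end or a right end, we can correct the sign by exchanging their rows or their columns. Otherwise the coefficient of $x^\pp$ in $\det\hat A_\pp$ is $0$ or $1$, and the sign is $+$ because $c_\pp>0$. \qed

\subsection{Where are the zeros?}
Anderson and Kogan attach a graph $G_\pp$ to each picture. Their Conjecture~5.2 says that if $G_\pp$ is acyclic, then $\poly_\pp=\det\hat A_\pp$, with zeros wherever there is no ``allowable path'' in $G_\pp$.

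\smallskip\noindent{\bf Counterexample.}
Take $n=15$, and let $\pp$ consist of
\[
L_1=[1,12],\quad L_2=[2,11],\quad L_3=[3,13],\quad L_4=[4,15],\quad L_5=[5,14].
\]
Every loop has height one at both of its ends. So $G_\pp$ is the tree with edges $L_1\to L_3$, $L_2\to L_3$, $L_3\to L_4$ and $L_3\to L_5$. The only paths that are not allowable are $(L_2,L_3,L_1)$ and $(L_4,L_3,L_5)$. The rule therefore replaces $x_{1,11}$ and $x_{5,15}$ by zero.

Evaluate at $x_{ij}=\binom{j-i+2}2$ for $i\le j$. This matrix is totally nonnegative, being the cube of the upper triangular matrix of ones. Here $A_\pp$ has rank $3$, so the proposed determinant equals
\[
x_{1,11}\,x_{5,15}\,\Delta_{\{2,3,4\},\{12,13,14\}}=66\cdot66\cdot1=4356 .
\]
On the other hand, $\poly_\pp$ occurs in the product of the MV-polynomials of $\{L_2,L_3,L_4\}$ and $\{L_1,L_5\}$, which are minors. By positivity,
\[
\poly_\pp\le\Delta_{\{2,3,4\},\{11,13,15\}}\,\Delta_{\{1,5\},\{12,14\}}=8\cdot510=4080 .
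\]
So the conjecture is false. We do not know a rule that reads the zeros in Theorem~\ref{thm:det} directly from $\pp$.

\subsection{Proof of Theorem~\ref{thm:jac}}
The statement is invariant under shifts, so assume $\mu=0$. Write $\mathsf x_i(a)=1+aE_{i,i+1}$. We need the following description of the crystal structure \cite{Ka,BG,BKK}.

List the loops of $\pp$ with left end $i$ or $i+1$, together with the loops $[i+1,i+1]$, by increasing right end, breaking ties by encirclement. Record their left ends, and repeatedly cancel adjacent pairs $(i,i+1)$. Suppose $c$ letters $i$ remain. Move those left ends to $i+1$, obtaining a picture $\pp'$ with highest coweight $\lambda'=\lambda-c\alpha_i$. Put $e=c-(\alpha_i,\lambda)$. Then:
\begin{itemize}
\item $\poly_\pp(\mathsf x_i(a)\mathbf n')$ has degree $c$ in $a$, with leading coefficient $\poly_{\pp'}(\mathbf n')$;
\item the points $\mathsf x_i(a)Y'$ with $\val a=e$ and $Y'\in M(\pp')$ are dense in $M(\pp)$;
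\item the moment polytope of $M(\pp')$ has no edge parallel to $\alpha_i$ at $\lambda'$.
\end{itemize}
If $\pp$ is nonempty, then $c>0$ for some $i$.

Each module $W$ over the preprojective algebra of type $A_{n-1}$ has a character $\varphi_W\in\CC[\unip]$, and
\begin{equation}\label{eq:phi}
\varphi_W(\mathsf x_i(a)\mathbf n')=\sum_b a^b\int_{W'\subset W,\ W/W'\cong S_i^b}\varphi_{W'}(\mathbf n')\,d\chi .
\end{equation}
The integral is with respect to Euler characteristic, and $S_i$ is the simple module. Rigid modules have nonzero characters, and these include all cluster monomials~\cite{GLS1}. Writing $\hom=\dim\Hom$, we have by \cite{CB}
\[
\dim\Ext^1(W,X)=\hom(W,X)+\hom(X,W)-(\underline\dim W,\underline\dim X).
\]

Suppose $\poly_\pp=\varphi_X$ with $X$ rigid, so that $\hom(X,X)=|\lambda|^2/2$. We prove by induction on $\lambda$ both the formula of the theorem and the bound
\begin{equation}\label{eq:val}
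\val\varphi_W(\mathbf n)\ge-\hom(W,X)\qquad\text{for all }W .
\end{equation}
(For minors, this relation between valuations and homomorphisms goes back to \cite{BK}.) Both statements are closed conditions, so it suffices to treat a dense set of $Y$. If $X=0$, then $\mathbf n\in\unip(\CC[t])$ and both are clear.

Otherwise choose $i$ with $c>0$. Let $X'$ be the kernel of the largest quotient $X\to S_i^{c_1}$, and put $e_1=c_1-(\alpha_i,\lambda)$. Then $e_1=\dim\Ext^1(S_i,X)-\hom(S_i,X)$. For $W/W'\cong S_i^b$, the long exact sequence gives
\begin{equation}\label{eq:hom}
\hom(W',X')\le\hom(W',X)\le\hom(W,X)+be_1 .
\end{equation}
Taking $W=X$ and $W'=X'$ gives $\hom(X',X')\le|\lambda-c_1\alpha_i|^2/2$. So $X'$ is rigid and $\varphi_{X'}\ne0$. Comparing leading terms in \eqref{eq:phi}, we find $c_1=c$, $e_1=e$ and $\varphi_{X'}=\poly_{\pp'}$.

Write $\mathbf n=\mathsf x_i(a)\mathbf n'$, with $a=a_et^e+\cdots$ and $Y'=\mathbf n'\cdot\underline0$ general in $M(\pp')$. Then \eqref{eq:val} follows from \eqref{eq:phi}, \eqref{eq:hom} and induction. For $W=X$, the first inequality in \eqref{eq:hom} is strict unless $W'=X'$, because otherwise the inclusion of $W'$ does not land in $X'$. So only $W'=X'$ contributes to the coefficient of $t^{-|\lambda|^2/2}$, which is therefore $a_e^c\,\chi_2(Y')$.

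It remains to show that this is $\chi_2(Y)$. Up to the sign fixed by the loops, $\chi_2(Y)$ is the Pl\"ucker coordinate of $Y$ at $\underline\lambda$, normalized so that the coordinate at $\underline0$ is $1$. The element $\mathsf x_i(a)$ preserves this normalization. By the condition on the polytope, the only nonzero coordinate of $Y'$ with weight in $\lambda'+\ZZ\alpha_i$ is the one at $\underline{\lambda'}$. So the coordinate of $Y$ at $\underline\lambda$ is $a_e^c\chi_2(Y')$, provided we identify the bases by moving the top $c$ vectors of column $i+1$ of $\underline{\lambda'}$, in order, to the top of column $i$.

In our list, the unmoved loops after any moved loop form cancelled pairs. So a moved loop has as many unmoved loops above it in column $i+1$ for $\pp'$ as in column $i$ for $\pp$. The identification just described thus differs from the one given by the loops by an even permutation. \qed

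\appendix
\section{Cluster algebras}\label{app}

We count frozen variables among the cluster variables. The initial cluster of $\CC[\unip]$ consists of the minors with rows $1,\dots,a$ and columns $j+1,\dots,j+a$, where $j\ge1$~\cite{BFZ}. The totally positive part of $\unip$ is the positive orthant of this cluster~\cite{BFZ0}, and hence of every cluster.

The Pl\"ucker ring $\CC[\mathrm{Gr}(k,h)]$ is a cluster algebra in which all Pl\"ucker coordinates are cluster variables~\cite{Sc}. Its cluster variables are integer Laurent polynomials in each cluster, with no frozen variable in a denominator~\cite{FZ}.

\begin{lemma}\label{lem:irr}
Each cluster variable $f$ of $\CC[\mathrm{Gr}(k,h)]$ is a primitive integer polynomial. Over any field, it is not a product of two nonconstant polynomials in the Pl\"ucker coordinates.
\end{lemma}

\begin{proof}
Over any field, the initial cluster generates the function field, so it is algebraically independent. By induction and Gauss's lemma, each new variable is integral and primitive, and each cluster is algebraically independent over any field. A factor of $f$ is then a Laurent monomial in a cluster containing $f$. Its frozen exponents are nonnegative. So are its other exponents, since it remains a Laurent polynomial after each mutation. Hence one of any two complementary factors is constant.
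\end{proof}

For $\mathrm{Gr}(n,2n)$, substitute $(\pm e_n,\dots,\pm e_1,x_1,\dots,x_n)$, with signs making the Pl\"ucker coordinates equal to minors of $x$. The rectangles cluster becomes $1$ together with the solid minors touching the top row or the left column. The mutable initial variables of $\CC[\unip]$ occur among these. Their exchange relations involve only minors touching the top row, and restrict to those of $\CC[\unip]$. So every cluster variable of $\CC[\unip]$ lifts to a cluster variable $f$ that is a rational function of these minors. In particular $\tilde\psi$ is invariant under left multiplication by lower unitriangular matrices. Each of the corresponding Pl\"ucker coordinates involves $e_{i+1}$ whenever it involves $e_i$, which gives the invariance of $f$ used in Section~\ref{sec:det}.

Finally, chains are, up to duality, the Cohen--Macaulay modules of Jensen, King and Su. We use the following results of \cite{JKS,GLS2}. Each cluster of $\CC[\mathrm{Gr}(k,h)]$ corresponds to a set of nonisomorphic indecomposable chains with rigid direct sum, and monomials correspond to direct sums. The Pl\"ucker coordinate on $\{j:d_j=1\}$ corresponds to the rank one chain with composition $d$. For an exchange relation $ff^*=f_++f_-$, both $\Ext^1(\Lambda,\Lambda^*)$ and $\Ext^1(\Lambda^*,\Lambda)$ have dimension one, and the nonsplit extensions have middle terms $\Lambda_+$ and $\Lambda_-$.

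\end{document}
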